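\documentclass{article}
\usepackage[tbtags]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title{\bf\large\MakeUppercase{Gap ideals of Lax hierarchies and all birational reductions of the Volterra hierarchy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A recurrence relation preserved by the flows of an integrable lattice turns its hierarchy into a finite-dimensional system. The classical examples are stationary equations of higher symmetries, which go back to Novikov \cite{Nov}. For the Volterra lattice, Svinin \cite{Sv} found further infinite series of such recurrences, and Hone, Roberts and Vanhaecke \cite{HRV} solved a family of them on hyperelliptic Jacobians. Recently Mikhailov \cite{Mik} gave a general construction, valid over free algebras, by truncating a Laurent polynomial in the Lax operator. These works construct reductions but do not determine all of them. We enlarge Mikhailov's class of ideals, for general Lax operators over noncommutative algebras, and prove that for the commutative Volterra hierarchy the enlarged class is complete. The birational reductions of order $r$ are labelled by linear subspaces of $\bbC^{r+2}$. They form integrable families with $\lfloor (r+2)^2/4\rfloor$ parameters, against at most $\lfloor r/2\rfloor+1$ in \cite{Mik}.

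\medskip
{\bf 1.} Let $\cA$ be an associative unital $\bbC$-algebra with an automorphism $\cS$, and let $L\in\cA[\cS,\cS^{-1}]$ be monic of positive degree. For a series $M=\sum_{j\in\bbZ}M_j\cS^j$, write $M_{\ge m}$ and $M_{<m}$ for its parts of degrees $\ge m$ and $<m$. Let $\partial_{t_k}$ be derivations of $\cA$, commuting with $\cS$, such that\footnote{The form of $A^{(k)}$ is not specified in \cite{Mik}, but some assumption is needed. For $L=(\cS+x+x'\cS^{-1})^2$, $A=\cS+x$ and $\Lambda=L_{\ge2}$ one has $\partial_t\Lambda-[A,\Lambda]=(x_2-x)\cS^2$, while the linear elements of the ideal are spanned by the shifts of $(\cS^2-1)(x_1+x)$.}
\[
\partial_{t_k}L=[A^{(k)},L],\qquad A^{(k)}=\theta_k(L)_{\ge0},\qquad \theta_k\in\bbC[\lambda].
\]
A \emph{constant} is a central element fixed by $\cS$ and killed by all $\partial_{t_k}$. Let $a(\lambda)$, $b(\lambda)$ be Laurent polynomials with constant coefficients. Denote by $a(L)^\downarrow$ the expansion in $\cA((\cS^{-1}))$ and by $b(L)^\uparrow$ the expansion in $\cA((\cS))$. If $b$ contains negative powers, we assume that the lowest coefficient of $L$ is invertible. For integers $m\le m'$ put
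\[
M=a(L)^\downarrow+b(L)^\uparrow,\qquad
\Lambda=M_{\ge m}-b(L)^\uparrow=a(L)^\downarrow_{\ge m}-b(L)^\uparrow_{<m}.
\]
The sum $\Lambda$ is finite. The \emph{gap ideal} $\cJ_{m,m'}\subset\cA$ is the two-sided ideal generated by all shifts of the coefficients of $[\Lambda,L]$ and of the $M_j$ with $m\le j<m'$.

\begin{thm}\label{gap}
The ideal $\cJ_{m,m'}$ is stable under every $\partial_{t_k}$, and
$\partial_{t_k}\Lambda\equiv[A^{(k)},\Lambda]$ modulo $\cJ_{m,m'}$.
\end{thm}

\begin{proof}
Omit the index $k$. We have $[M,L]=0$ and $\partial_tM=[A,M]$. Modulo the ideal, $M\equiv M_{\ge m'}+M_{<m}$, and both summands commute with $L$, hence with $\theta(L)$. Therefore
\[
\partial_tM\equiv[A,M_{\ge m'}]-[\theta(L)_{<0},M_{<m}].
\]
The first term has only degrees $\ge m'$, and the second only degrees $<m$. So $\partial_tM_j\equiv0$ for $m\le j<m'$, and $\partial_tM_{\ge m}\equiv[A,M_{\ge m}]$. This gives $\partial_t\Lambda\equiv[A,\Lambda]$ and $\partial_t[\Lambda,L]\equiv[A,[\Lambda,L]]\equiv0$.
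\end{proof}

The ideals of \cite[Theorem 1]{Mik} are the case $b=0$, $m'=m$. For the nonabelian Volterra operator $L=\cS+u\cS^{-1}$, the choice $a=\lambda^3$, $b=\beta\lambda^{-1}$, $m=m'=2$ gives $(\cS-1)(u_1+u+u_{-1}+\beta u^{-1})=0$, an autonomous matrix discrete Painlev\'e~I equation. The choice $a=\lambda^4+\alpha\lambda^2+\beta+\gamma\lambda^{-2}$, $b=0$, $m=-2$, $m'=1$ gives an ideal containing $\cS(M_{-2})-M_0u$, that is, the relation
\begin{equation}\label{new}
u_1uu_{-1}-u(u_1+u+u_{-1})u=\alpha u^2+\beta u-\gamma .
\end{equation}

\medskip
{\bf 2.} From now on $\cA=\bbC[u_n^{\pm1}:n\in\bbZ]$ is commutative, $u=u_0$, $L=\cS+u\cS^{-1}$ and $A^{(k)}=(L^{2k})_{\ge0}$. The flows commute, and $\partial_{t_1}u=u(u_1-u_{-1})$.

A \emph{reduction} is a nonzero prime ideal $\cI=\cS\cI$ stable under all $\partial_{t_k}$. Let $K$ be the field of fractions of $\cA/\cI$. The \emph{order} of $\cI$ is the least $r$ such that $u_1,\dots,u_{r+1}$ are algebraically dependent in $K$. A relation between them involves both end variables, so $u_1,\dots,u_r$ is a transcendence basis of $K$. We call $\cI$ \emph{birational} if $K=\bbC(u_1,\dots,u_r)$. Thus birational reductions are the rational, rationally invertible recurrences compatible with the hierarchy.

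For an integer $N$ we always write $g=\lfloor(N-1)/2\rfloor$. For $N\ge1$, let $\bbA^N$ be the space of polynomials $f=1+f_1z+\dots+f_Nz^N$, and put $\sqrt f=1+y_1z+y_2z^2+\cdots$. An irreducible closed set $B\subset\bbA^N$ is \emph{admissible} if $f_Nz^N$ is not a square in $\bbC(B)[z]$. For odd $N$ this means that $f_N\not\equiv0$ on $B$.

Let $r\ge1$, and let $T_r=\bbC[z]/(z^{r+2})$ have coordinates $y_0,\dots,y_{r+1}$. Consider a linear subspace $E\subset T_r$, not contained in $\{y_0=0\}$, whose codimension $e$ satisfies $3\nmid r+e$. There is a unique $N\ge1$ with $N+g=r+e$. We shall see that
\[
B_E=\{f\in\bbA^N:\ \sqrt f\bmod z^{r+2}\in E\}
\]
is irreducible of dimension $r-g$. We call $E$ \emph{admissible} if it satisfies these conditions and $B_E$ is admissible.

Let $V_N$ be the space of triples of polynomials $F=(R,P,Q)$ with $\deg R,\deg Q\le g$ and $\deg P\le N/2$. It has dimension $N+g+2$. Put
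\begin{equation}\label{cf}
s=\cfrac{1}{1-\cfrac{zu_1}{1-\cfrac{zu_2}{1-\cdots}}}=1+s_1z+s_2z^2+\cdots .
\end{equation}
Here $s_i-u_1\cdots u_i$ is a polynomial in $u_1,\dots,u_{i-1}$. The conditions
\begin{equation}\label{sys}
zRs^2-Ps+Q\equiv0\pmod{z^{r+2}},\qquad (P-2zRs)\bmod z^{r+2}\in E
\end{equation}
form a square linear system for $F\in V_N$. Let $D_E(u_1,\dots,u_{r+1})$ be its determinant.

\begin{thm}\label{main}
The birational reductions of order $r$ are in one-to-one correspondence with the admissible subspaces $E\subset T_r$. The reduction attached to $E$ has the following properties.
\begin{enumerate}
\item[(a)] It is the recurrence $D_E=0$, and $D_E$ has degree one in $u_{r+1}$.
\item[(b)] The flows span a $K$-space of dimension $g$. The coefficients of $f\in B_E$ give $r-g$ independent first integrals of the flows and of the recurrence.
\item[(c)] Let $\bar y$ be the general element of $E$ with $y_0=1$, and adjoin its coordinates to $\cA$ as constants. The reduction is the intersection of $\cA$ with a minimal prime over the gap ideal with $a=b=\lambda^N\bar y(\lambda^{-2})$ and gap $|j|\le 2r+3-N$.
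\end{enumerate}
If $0\le e\le r+1$ and $3\nmid r+e$, a generic subspace of codimension $e$ is admissible.
\end{thm}

Since $e\le r+1$, a birational reduction of order $r$ has at most $\lfloor 2r/3\rfloor$ independent flows, and this bound is attained for every $r$. For $N=r+1$ we obtain the numbers of integrals stated in \cite{Mik}, and a Grassmannian of dimension $\lfloor(r+2)^2/4\rfloor$. A recurrence of order $r$ in \cite{Mik} contains at most $\lfloor r/2\rfloor+1$ of the coefficients $\alpha_n$ and one constant $w$, up to a common factor.

The description of finite-gap solutions by triples of polynomials is classical \cite{Mum}. Its Volterra form and the link with the fraction \eqref{cf} are taken from \cite{HRV}; see also \cite{Ad}. Varying $E$ is a form of the exchange of parameters and integrals studied in \cite{RIQ}. The new point is that exactly the linear conditions on $\sqrt f$ give birational recurrences. Parts 3--6 contain the proof.

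\medskip
{\bf 3.} Put $z=\lambda^{-2}$ and
\[
\Gamma=\sum_{k\in\bbZ}\bigl((L^k)^\downarrow+(L^k)^\uparrow\bigr)\lambda^{-k-1}=\sum_{j\in\bbZ}\Gamma_j\cS^j,\qquad \Gamma_j\in\cA((\lambda^{-1})).
\]
The equations $\Gamma L=\lambda\Gamma=L\Gamma$ read
\begin{equation}\label{rec}
\Gamma_{j-1}+u_{j+1}\Gamma_{j+1}=\lambda\Gamma_j=\cS(\Gamma_{j-1})+u\,\cS^{-1}(\Gamma_{j+1}).
\end{equation}
Define
\[
G=\tfrac12\lambda\Gamma_0=\sum_{k\ge0}G^{(k)}z^k=1+(u_1+u)z+\cdots,\qquad
H=\Gamma_{-1}=1+2uz+\cdots,
\]
and $G_n=\cS^nG$, $H_n=\cS^nH$. Then $\partial_{t_k}u=u(1-\cS^{-1})G^{(k)}$.

By \eqref{rec} with $j=0$, the series $u_1\Gamma_1-H_1$ is $\cS$-invariant, so its coefficients are scalars. Its $z^k$-coefficient is homogeneous of degree $k$, and its constant term is zero. Hence it vanishes. Now \eqref{rec} with $j=0,-1$ shows that $(P_n,Q_n)=(H_n,G_n)$ solves
\begin{equation}\label{lin}
P_{n+1}+P_n=2Q_n,\qquad P_{n+1}-P_n=2z(u_{n+1}Q_{n+1}-u_nQ_{n-1}).
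\end{equation}
Multiplying these equations, we see that $P_n^2-4zu_nQ_nQ_{n-1}$ is independent of $n$. For $(H_n,G_n)$ it equals $1$, again by homogeneity.

Let $(u_n)$ be a sequence of nonzero elements of a field containing $\bbC$. The lowest term of a power series solution of \eqref{lin} is independent of $n$. By induction, every such solution is $(yH_n,yG_n)$ for a single series $y(z)$, and
\[
P_n^2-4zu_nQ_nQ_{n-1}=y^2 .
\]
If $y(0)=1$, $\deg P_n\le N/2$ and $\deg Q_n\le g$ for all $n$, we say that the sequence has the \emph{spectral polynomial} $f=y^2\in\bbA^N$.

\begin{lemma}\label{link}
Let $N\le2\rho+1$ and $\mu=2\rho+3-N$. Let $\bar y=1+y_1z+\dots+y_{\rho+1}z^{\rho+1}$, and take $a=b=Y=\lambda^N\bar y(\lambda^{-2})$. The generators of $\cJ_{-\mu,\mu+1}$ vanish on a sequence if and only if it has a spectral polynomial $f\in\bbA^N$ with $\sqrt f\equiv\bar y\pmod{z^{\rho+2}}$.
\end{lemma}

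\begin{proof}
If $M_j=0$ for $|j|\le\mu$, then $[M_{\ge\mu+1},L]=-[M_{<-\mu},L]$. The two sides have no degrees in common, so $[\Lambda,L]=0$. Thus only the generators $M_j=\operatorname{res}_\lambda Y\Gamma_j$ matter.

By \eqref{rec}, the $\Gamma_j$ with $|j|\le\mu$ span the same $\cA$-module as the $\lambda^i\Gamma_0$ with $0\le i\le\mu$ and the $\lambda^i\Gamma_{-1}$ with $0\le i<\mu$. So the generators vanish exactly when $\bar yH_n$ and $\bar yG_n$ are congruent modulo $z^{\rho+2}$ to polynomials $P_n$, $Q_n$ of degrees at most $N/2$ and $g$. These polynomials satisfy \eqref{lin} exactly, because its terms have degree at most $g+1\le\rho+1$.
\end{proof}

\medskip
{\bf 4.} We next describe all reductions, birational or not. On $V_N$ define $\pi(F)=P^2-4zRQ$, and put $X=\{F:P(0)=Q(0)=1\}\cong\bbA^{N+g}$. Then $\pi$ maps $X$ to $\bbA^N$. For even $N$, let $p$ be the $z^{g+1}$-coefficient of $P$, so that $p^2=f_N$.

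\begin{lemma}\label{fib}
Work over an algebraically closed field containing $\bbC$.

{\rm(i)} The fibres of $\pi$ have dimension at most $g+1$ in $V_N$ $(N\ge0)$, and at most $g$ in $X$.

{\rm(ii)} Let $f\in\bbA^N$ have degree $N$ and not be a square. Its fibre in $X$ has pure dimension $g$. It is irreducible for odd $N$, and has two components, distinguished by $p$, for even $N$. At the generic point of each component, $P$ and $Q$ are coprime, $R(0)\ne0$, and $d(\pi|_X)$ is surjective.
\end{lemma}

\begin{proof}
(i) The case $N=0$ is clear. For $N\ge1$, the value $f=\pi(F)$ determines $P(0)$ and $p$ up to sign, leaving $g$ coefficients of $P$. If $P^2\ne f$, the equation $4zRQ=P^2-f$ determines $(R,Q)$ up to finitely many choices and a scaling, which is fixed on $X$. The equality $P^2=f$ holds for at most two $P$, and then $R=0$ or $Q=0$.

(ii) The fibre is given by $N$ equations, so every component has dimension $g$. Its points are the pairs $(P,Q)$ with $zQ\mid P^2-f$ and $\deg(P^2-f)\le\deg Q+g+1$. Fix $p$ if $N$ is even. If $\deg Q=g-h$ with $h>0$, then $N$ is even, and the degree condition fixes the top $h+1$ coefficients of $P$. In every case, therefore, $P$ is determined by its residue modulo $Q$.

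Let $U$ be the part where $Q$ has $g$ simple roots $z_i$ and all $f(z_i)\ne0$. The points $(z_i,P(z_i))$ identify $U$ with an open subset of the $g$-th symmetric power of the irreducible curve $\eta^2=f(z)$. In general, a root of $Q$ of multiplicity $i$ contributes one parameter if $f\ne0$ there, namely its position. It contributes at most $i-1$ parameters if $f=0$ there, since $P$ must vanish too. So the complement of $U$ has dimension less than $g$, and $U$ is dense.

On $U$ the polynomials $P$ and $zQ$ are coprime. The tangent vectors to $X$ with $dQ=0$ form an $N$-dimensional space. If such a vector lies in $\ker d\pi$, then $dP=zQh$ and $2\,dR=Ph$ for a polynomial $h$. The degree bounds force $h=0$, so $d\pi$ is surjective.

Finally, the projection to $P$ has finite fibres, so the $g$ free coefficients of $P$ are independent on each component. Hence $4R(0)=2P'(0)-f_1$ is not identically zero if $g\ge1$. If $g=0$, then $R$ is a nonzero scalar.
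\end{proof}

Let $B$ be admissible. Its generic polynomial has degree $N$ and is not a square. For even $N$ the two components of its fibre are conjugate over $\bbC(B)$. Hence exactly one component $X_B$ of $X\cap\pi^{-1}(B)$ dominates $B$, and $\dim X_B=\dim B+g$.

\begin{prop}\label{all}
Reductions are in one-to-one correspondence with pairs $(N,B)$, where $B\subset\bbA^N$ is admissible. The reduction $\cI_B$ has $K=\bbC(X_B)$ and order $\dim B+g$. Its flows span a $K$-space of dimension $g$, and $\bbC(B)$ consists of constants.
\end{prop}

\begin{proof}
A sequence with a spectral polynomial gives points $F_n=(u_nQ_{n-1},P_n,Q_n)$ of $X$. By \eqref{lin}, $F_{n-1}=\sigma(F_n)$, where $\sigma(R,P,Q)=(\tilde R,\tilde P,\tilde Q)$ is given by
\[
\tilde Q=R/R(0),\qquad \tilde P=2\tilde Q-P,\qquad \tilde R=R(0)Q-(P-\tilde P)/(2z).
\]
This map is defined and injective for $R(0)\ne0$, has a rational inverse, and preserves $\pi$. In particular, all $u_n$ are rational functions of $F_0$.

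\emph{Construction of $\cI_B$.} By Lemma \ref{fib}, $\sigma$ restricts to a birational automorphism of $X_B$. Put $\cS=(\sigma^*)^{-1}$ and $u_n=\cS^nR(0)$. This sequence in $\bbC(X_B)$ has spectral polynomial $f$. Let $\cI_B$ be the kernel of $\cA\to\bbC(X_B)$. The fraction $P/Q=H/G$ is in lowest terms and $Q(0)=1$. So $P$, $Q$, $R=u\,\cS^{-1}Q$ and $f$ are determined by the sequence and have coefficients in the field that it generates. Hence $K=\bbC(X_B)$, and $\cI_B$ determines $(N,B)$.

\emph{Stability.} Choose $\rho$ with $N\le2\rho+1$ and a closed set $C\subset\{\bar y\in T_\rho:y_0=1\}$ such that $B=\{f:\sqrt f\bmod z^{\rho+2}\in C\}$. One may take $\rho=N$ and the image of $B$. Let $\cJ\subset\cA\otimes\bbC[C]$ be the gap ideal of Lemma \ref{link}, with $\bbC[C]$ consisting of constants. It is contained in the kernel $\fp$ of the map to $\bbC(X_B)$.

By Lemma \ref{link}, the residue field of any prime containing $\cJ$ is generated by a point of $X\cap\pi^{-1}(B)$. By Lemma \ref{fib}(i), its transcendence degree is at most $\dim X_B$. So $\fp$ is minimal over $\cJ$. The ideal $\cJ$ is stable by Theorem \ref{gap}. After localising at $\fp$ and dividing by $\cJ$, the ideal $\fp$ becomes the nilradical, which derivations preserve in characteristic zero. Hence $\fp$ and $\cI_B=\fp\cap\cA$ are stable.

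\emph{Completeness.} Let $\cI$ be a reduction of order $r$. The derivations of $K$ over $\bbC$ form an $r$-dimensional $K$-space. So for some $g\le r$ the flows $\partial_{t_1},\dots,\partial_{t_g}$ are independent, and
\[
\partial_{t_{g+1}}+y_1\partial_{t_g}+\dots+y_g\partial_{t_1}=0,\qquad y_i\in K.
\]
This relation is unique. Conjugating it by $\cS$ and commuting it with the flows shows that the $y_i$ are constants. Then $y_{g+1}=-(G^{(g+1)}+y_1G^{(g)}+\dots+y_gG^{(1)})$ is $\cS$-invariant.

Let $P_n$, $Q_n$ be the truncations at degree $g+1$ of $\bar yH_n$, $\bar yG_n$, where $\bar y=1+y_1z+\dots+y_{g+1}z^{g+1}$. Then $\deg Q_n\le g$, so \eqref{lin} holds exactly. The $z^{g+1}$-coefficient $p$ of $P_0$ satisfies $\cS p=-p$. Put $N=2g+1$ if $p=0$, and $N=2g+2$ otherwise. The sequence has an $\cS$-invariant spectral polynomial $f=y^2\in\bbA^N$, with $y\equiv\bar y\pmod{z^{g+2}}$. Let $B$ be the subvariety with generic point $f$.

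For even $N$, we have $f_N=p^2$, and $p\notin\bbC(B)$ since $\cS p\ne p$. For odd $N$, we have $f_N=-4uq\,\cS^{-1}q$, where $q=G^{(g)}+y_1G^{(g-1)}+\dots+y_g$. Here $q\ne0$, since otherwise $\partial_{t_1},\dots,\partial_{t_g}$ would be dependent. So $B$ is admissible.

Put $Y=\lambda^Ny(\lambda^{-2})$. Then $Y\Gamma_0$ and $Y\Gamma_{-1}$ are polynomials in $\lambda$, and by \eqref{rec} so are all $Y\Gamma_j$. The same holds for the coefficients of
\[
(\partial_{t_k}Y)\Gamma=\partial_{t_k}(Y\Gamma)-[A^{(k)},Y\Gamma].
\]
Thus $(\partial_{t_k}y)G$ is a polynomial in $z$ of degree at most $g$. But $\partial_{t_k}y=O(z^{g+1})$, so $\partial_{t_k}y=0$. There are now $g$ independent derivations of $K$ over $\bbC(B)$. Since $F_0$ generates $K$, it is the generic point of $X_B$, and $\cI=\cI_B$. The transcendence degree of $K$ over $\bbC(B)$ is $g$, so the flows span a space of dimension exactly $g$.
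\end{proof}

\medskip
{\bf 5.} To single out the birational reductions we need a lemma on quadrics. For $1\le N\le r+1$ put $\nu=r+1-N$. Let $\cY=\cY(N,r)\subset\bbP(T_r)$ be defined by the $\nu$ equations
\[
\omega_i=\sum_{j=0}^iy_jy_{i-j}=0,\qquad N<i\le r+1 .
\]
Its chart $y_0=1$ is identified with $\bbA^N$ by $f\mapsto\sqrt f$. Let $O\subset\cY$ be the linear space $\{y^2\equiv0\bmod z^{r+2}\}$, of dimension $\lfloor r/2\rfloor$.

\begin{lemma}\label{quad}
Let $r/2<n\le N$ and $e=N-n$.

{\rm(i)} For every $E$ of codimension $e$, the section $\cY\cap\bbP(E)$ is an irreducible, projectively normal variety of dimension $n$ and degree $2^\nu$. It spans $\bbP(E)$.

{\rm(ii)} The variety $\cY\setminus O$ is smooth. Every $n$-dimensional subvariety $Z\subset\cY$ is rationally equivalent to a multiple of such a section. In particular, $2^\nu$ divides $\deg Z$.

{\rm(iii)} If $\deg Z=2^\nu$, then $Z$ is such a section.
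\end{lemma}

\begin{proof}
The case $\nu=0$ is trivial, so let $\nu\ge1$.

(i) Pair two elements of $T_r$ by taking the $z^{r+1}$-coefficient of their product. The differentials of the $\omega_i|_E$ are dependent at $y$ exactly when $hy\in E^\perp$ for a nonzero polynomial $h$ of degree less than $\nu$. Normalise $h=z^i(1+\cdots)$. There are $\nu-1-i$ parameters in $h$ and at most $e$ in $hy$, and these determine $y$ up to $i$ parameters. So such $y$ form a set of dimension at most $\nu+e-1=r-n\le n-1$.

Every component of the affine cone over the section has dimension at least $n+1$. The cone is therefore a complete intersection, regular in codimension one. It is normal by Serre's criterion and connected, hence irreducible. Its ideal in $E$ is generated by quadrics, so it spans $E$.

(ii) Outside $O$, the order of vanishing $j$ of $y$ at $z=0$ satisfies $2j\le N$. Normalise $y_j=1$. The equations $\omega_i=0$ are then triangular and determine the $y_{i-j}$. So $\cY\setminus O$ is smooth, and it is filtered by affine spaces of dimensions $N-j$, one for each $j\le N/2$. As $\dim O<n$, the Chow group of $n$-cycles on $\cY$ is generated by the closure of the cell $j=e$ \cite[Example 1.9.1]{Ful}. By (i), this closure is the section $y_0=\dots=y_{e-1}=0$.

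(iii) By (i), it suffices to show that $Z$ spans a projective space of dimension at most $n+\nu$. We use induction on $r$. We may assume $e\ge1$, which forces $N\ge3$. Let $o=(0:\dots:0:1)$. The section $\cY\cap\{y_0=0\}$ is the cone with vertex $o$ over $\cY'=\cY(N-2,r-2)$, which has the same $\nu$. There are three cases.

Suppose that $Z$ is a cone with vertex $o$. Since $\omega_{r+1}=2y_0y_{r+1}+\cdots$, we have $y_0=0$ on $Z$. The base of $Z$ lies in $\cY'$ and has dimension $n-1$ and degree $2^\nu$. Induction applies.

Suppose that $o\in Z$, but $Z$ is not such a cone. The projection of $Z$ from $o$ is an $n$-dimensional subvariety of $\cY(N,r-1)$ of degree less than $2^\nu$. By (ii) its degree is $2^{\nu-1}$, and induction applies again.

Suppose that $o\notin Z$. Let $Z_0$ be an irreducible component of $Z\cap\{y_0=0\}$, so that $\dim Z_0\ge n-1$ and $\deg Z_0\le2^\nu$. Projection from $o$ maps $Z_0$ finitely onto some $Z'\subset\cY'$. By (ii), $\deg Z'=\deg Z_0=2^\nu$, and the projection is birational. By induction $Z'$ is a linear section, hence projectively normal. So $Z_0$ and $Z'$ have the same homogeneous coordinate ring, and $Z_0$ spans a space of dimension $\dim Z_0+\nu$. If $Z_0=Z$, we are done. Otherwise choose a point of $Z\setminus Z_0$. Since $\deg Z_0=\deg Z$, B\'ezout's theorem shows that every hyperplane through $Z_0$ and this point contains $Z$.
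\end{proof}

\medskip
{\bf 6.} Fix a reduction $\cI_B$ of order $r=\dim B+g\ge1$, and put $e=N+g-r$. We compute $\delta=[K:\bbC(u_1,\dots,u_r)]$.

Write $F(s)=zRs^2-Ps+Q$. For $F\in X$, the equation $F(s)=0$ has a unique power series root. It satisfies $s(0)=1$ and $P-2zRs=\sqrt{\pi(F)}$. Equations \eqref{lin} give
\[
(1-zu_{n+1}s)^2\,F_n\Bigl(\frac1{1-zu_{n+1}s}\Bigr)=zu_{n+1}F_{n+1}(s),
\]
so the root of $F_0$ is the fraction \eqref{cf}. Thus $\delta$ is the degree of the map $X_B\to\bbA^r$ with coordinates $s_1,\dots,s_r$.

For $s=1+s_1z+\dots+s_rz^r$, define a vector space and a linear map by
\[
\Pi_s=\{F\in V_N:F(s)\equiv0\bmod z^{r+1}\},\qquad \Phi_s(F)=P-2zRs\in T_r .
\]
On $\Pi_s$ we have $\Phi_s(F)^2\equiv\pi(F)\pmod{z^{r+2}}$. The fibre of $X\to\bbA^r$ over $s$ is $\Pi_s\cap\{P(0)=1\}$. Hence $\dim\Pi_s=e+1$ for generic $s$.

\begin{lemma}\label{avoid}
Let $W$ be a closed set of pairs $(\bar y,f)$, with $\bar y\in T_r$ and $\deg f\le N$, invariant under $(\bar y,f)\mapsto(\tau\bar y,\tau^2f)$. Suppose that $\dim W\le r-g$. For generic $s$, no nonzero $F\in\Pi_s$ has $(\Phi_s(F),\pi(F))\in W$.
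\end{lemma}

\begin{proof}
It suffices to show that the pairs $(F,s)$ with $0\ne F\in\Pi_s$ and given $(\bar y,f)$ form a set of dimension at most $g$. Indeed, the pairs over $W$ then form a set of dimension at most $r$. It is invariant under scaling of $F$, so it cannot dominate $\bbA^r$.

Allow any $s(0)\ne0$. By the symmetry $(R,P,Q,s)\mapsto(R/\tau,P,\tau Q,\tau s)$, this raises the dimension by exactly one. Write $F=z^j(\hat R,\hat P,\hat Q)$ with $j$ maximal. The new triple lies in $V_{N-2j}$, so by Lemma \ref{fib}(i) it depends on at most $g+1-j$ parameters.

It remains to see that, given $F$, the polynomial $s$ depends on at most $j$ parameters. This is trivial for $j>r$. Let $j\le r$, so that $\hat P(0)s(0)=\hat Q(0)$. If $\hat P(0)\ne0$, the congruence $F(s)\equiv0$ determines $s$ modulo $z^{r+1-j}$ by Hensel's lemma. If $\hat P(0)=0$, then $\hat R(0)\ne0$, and the equation $\Phi_s(F)=\bar y$ does the same.
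\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $s$ generic. By Lemma \ref{fib}(i), no point of $\Pi_s\cap X$ lies over a prescribed proper closed subset of $B$. So the points over $B$ are the $\delta$ points of $X_B$ above $s$. At these points $B$ is smooth, $d\pi$ is surjective by Lemma \ref{fib}(ii), and $X_B\to\bbA^r$ is unramified. Hence
\begin{equation}\label{count}
\pi:\Pi_s\cap X\to\bbA^N\quad\text{meets $B$ transversally in exactly $\delta$ points.}
\end{equation}

\emph{Case $r\ge N$.} The closure $\bar B\subset\cY(N,r)$ has dimension $r-g>r/2$. Here $\Phi_s(F)$ determines $\pi(F)$. Apply Lemma \ref{avoid} to the cones over $O$ and over $\bar B\cap\{y_0=0\}$. It shows that $\Phi_s$ is a morphism from $\bbP(\Pi_s)=\bbP^e$ to the smooth variety $\cY\setminus O$, and that it meets $\bar B$ only in the chart $y_0=1$.

By Lemma \ref{quad}(ii), $\bar B$ is equivalent to $k$ times a linear section, where $\deg\bar B=2^\nu k$. Since $\Phi_s$ is linear, the pull-back of this class has degree $k$. By \eqref{count}, $k=\delta$. By Lemma \ref{quad}(iii), $\delta=1$ if and only if $B=B_E$ for some $E$ of codimension $e$.

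\emph{Case $r<N$.} Put $d=N-1-r$, and use $y_1,\dots,y_{r+1},f_{r+2},\dots,f_N$ as coordinates on $\bbA^N$. Choose $a_i\in\bbC$ such that $f_i+a_i\not\equiv0$ on $B$, and pass to the $2^d$-fold cover
\[
\xi_i^2=f_i+a_iy_0^2,\qquad r+2\le i\le N .
\]
Let $\tilde B$ be the closure of the preimage of $B$ in the space $\bbP^N$ with coordinates $(\bar y:\xi)$. It has pure codimension $e$. The same equations, with $f=\pi(F)$ and $y_0=P(0)$, define a complete intersection $\tilde\Pi\subset\bbP(\Pi_s\oplus\bbC^d)$ of dimension $e$ and degree $2^d$.

By Lemma \ref{avoid}, the linear map $(F,\xi)\mapsto(\Phi_s(F),\xi)$ is a morphism $\tilde\Pi\to\bbP^N$, and it meets $\tilde B$ only where $y_0\ne0$ and all $\xi_i\ne0$. By \eqref{count} there are $2^d\delta$ intersection points, all transversal. B\'ezout's theorem gives $\delta=\deg\tilde B$.

So $\delta=1$ if and only if $\tilde B$ is a linear space. Now $\tilde B$ is invariant under each sign change $\xi_i\mapsto-\xi_i$, and $\xi_i\not\equiv0$ on it. If it is linear, it therefore contains every $\xi_i$-axis and equals $\bbP(E\oplus\bbC^d)$ for some $E$. Again $\delta=1$ if and only if $B=B_E$.

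\emph{The correspondence.} Start now from $E$ and $N$ as in part 2. The set $B_E$ is irreducible of dimension $N-e=r-g$, and its jets $\sqrt f\bmod z^{r+2}$ span $E$. For $r<N$ this is clear, since $B_E$ is an affine subspace in the coordinates above. For $r\ge N$ it is Lemma \ref{quad}(i). With Proposition \ref{all} and the two cases, this proves the bijection and (b). For (c), take $\rho=r$ and $C=E\cap\{y_0=1\}$ in the proof of that proposition.

For (a), the generic point of $X_B$ solves \eqref{sys}, so $D_E=0$ in $K$. The variable $u_{r+1}$ enters \eqref{sys} only through the term $-s_{r+1}P(0)$ of one equation. The coefficient of $s_{r+1}$ in $D_E$ is, up to sign, the determinant of the other equations restricted to $P(0)=0$. It is nonzero by Lemma \ref{avoid}, applied to the pairs with $\bar y\in E$, $y_0=0$ and $f\equiv\bar y^2\pmod{z^{r+2}}$.

Finally, if $r<N-1$, then $f_N$ is a free coordinate on $B_E$, so $B_E$ is always admissible. If $r\ge N-1$, then $\dim B_E\ge1$, and a generic $B_E$ meets $\{f_N\ne0\}$. For even $N$, its preimage in the irreducible double cover $p^2=f_N$ is irreducible by Bertini's theorem. So a generic $E$ is admissible.
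\end{proof}

\medskip
{\bf 7.} As an illustration, we list all birational reductions of order two. Here $(e,N)$ is $(0,2)$, $(2,3)$ or $(3,4)$. The first case is the recurrence $u_1=u_{-1}$. Put $\Sigma=u_1+u+u_{-1}$. For $N=3,4$, the identities $P_0=yH$ and $y=P_0-2zuQ_{-1}s$ give
\begin{equation}\label{low}
p=y_2+2u(y_1+\Sigma),\qquad y_3=-2uu_1(y_1+u_2+\Sigma),
\end{equation}
where $p=0$ for $N=3$, and $\cS p=-p$ for $N=4$.

For $N=3$, it follows that $(2,2y_1,y_2,y_3)$ is orthogonal to $(u\Sigma,u,1,0)$ and to $(u_1uu_{-1},0,-u,1)$. The condition that this vector lies in a given plane yields
\begin{equation}\label{qrt}
\begin{gathered}
(c_1u+c_2)\,u_1uu_{-1}+(c_2u+c_3)\,u\Sigma+c_4u^2+c_5u+c_6=0,\\
c_1c_6-c_2c_5+c_3c_4=0 .
\end{gathered}
\end{equation}
The $c_i$ are, up to sign, the Pl\"ucker coordinates of the plane. The plane is inadmissible exactly when $c_1=c_2=c_3=0$, or when \eqref{qrt} splits as $(u_1+u+\kappa)(u+u_{-1}+\kappa)=0$ or $(u_1u+\kappa)(uu_{-1}+\kappa)=0$. The admissible planes give a four-parameter family of QRT maps \cite{QRT}. The four examples $k=0,1,2,3$ of \cite{Mik} are its members
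\begin{gather*}
c=(0,0,1,0,-w,0),\qquad c=(0,0,1,0,\alpha_1,-w),\qquad c=(1,0,0,-1,-w,0),\\
c=(1,-\alpha_{-3},\alpha_{-3}^2,-w,\alpha_{-3}w,0).
\end{gather*}

For $N=4$, the space $E$ is spanned by $1+\alpha z+\beta z^2+2\gamma z^3$ and is always admissible. Eliminating $u_2$ between $\cS p=-p$ and \eqref{low} gives the commutative form of \eqref{new}. This three-parameter family completes the list.

In every order, the proof of Lemma \ref{fib} identifies the generic level set of the integrals, birationally, with one or two copies of the $g$-th symmetric power of the curve $\eta^2=f(z)$. For squarefree $f$ this is its Jacobian. The integrability proved here is that of Theorem \ref{main}(b), and no Poisson structure is asserted. When $g>r/2$, the flows cannot be generated by Hamiltonians in involution, for reasons of dimension.

The classification needs the higher flows: the recurrence $u_1-2u+u_{-1}=0$ is preserved by $\partial_{t_1}$ but is not in the list above. Theorem \ref{gap} holds over free algebras, but we have not determined which of the recurrences $D_E=0$ have noncommutative lifts.

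\end{document}
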